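\documentclass[reqno]{amsart}
\usepackage{amssymb,geometry,enumitem,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\LSC}{LSC}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\wt}{\widetilde}
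\newcommand{\ol}{\overline}
\newcommand{\de}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\pair}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Necessary and sufficient conditions for comparison]{Comparison principles for nonlinear potential theories and PDEs with weak fiberegularity: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The General Comparison Theorem of Cirant, Payne and Redaelli applies to {\em fiberegular} subequations with a constant coefficient monotonicity cone $\cM$ which has a {\em strict approximator} on the whole domain. We replace these hypotheses with sharp ones. Fiberegularity is relaxed to the divergence of an integral, and we show that the threshold is optimal in every dimension. The cone may vary from point to point. The global approximator is replaced with approximators on compact sets, a condition which is necessary and sufficient for every bounded open set and every subset of its boundary.

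For constant cones we make the condition geometric. We identify the smallest closed reduced boundary of any regular open set, and we determine all convex planar domains on which comparison holds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^n$ be a non-empty bounded open set and let $\Gamma\subset\de\Omega$. This paper is concerned with the {\em comparison principle}
\begin{equation}\tag{CP$_\Gamma$}\label{CP}
u\le w\ \text{on}\ \Gamma\quad\Longrightarrow\quad u\le w\ \text{in}\ \Omega,
\end{equation}
where $u\in\USC(\ol\Omega)$ is $\cF$-subharmonic and $w\in\LSC(\ol\Omega)$ is $\cF$-superharmonic in $\Omega$, for a subequation $\cF$ in the sense of Harvey and Lawson \cite{HL09,HL11}. One speaks of the {\em elliptic version} if $\Gamma=\de\Omega$ and of the {\em parabolic version} otherwise. By the correspondence principle, \eqref{CP} is also the comparison principle for every differential operator compatible with $\cF$.

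Cirant, Payne and Redaelli \cite[Theorem 5.2]{CPR} prove \eqref{CP} under three hypotheses:
\begin{enumerate}[label=(H\arabic*)]
\item $\cF$ is {\em fiberegular}; that is, $x\mapsto\cF_x$ is continuous for the Hausdorff distance;
\item $\cF_x+\cM\subset\cF_x$ for a constant coefficient convex cone subequation $\cM$;
\item some $\psi\in\USC(\ol\Omega)\cap C^2(\Omega)$ is strictly $\cM$-subharmonic in $\Omega$ and equals $-\infty$ on $\de\Omega\setminus\Gamma$.
\end{enumerate}
We weaken all three, and we show that the resulting theorem is sharp.

We begin with (H1). Roughly, let $\delta(\alpha)$ be a distance over which the fibers of $\cF$ move by less than a given tolerance, when they are observed only at jets with Hessian of size $\alpha$. Fiberegularity asks that $\delta$ can be taken constant. We ask only that
\begin{equation}\label{div:intro}
\int_1^\infty\delta(\alpha)^2\,d\alpha=+\infty,
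\end{equation}
and then we call $\cF$ {\em weakly fiberegular} (Definition \ref{defn:WF}). For each non-increasing $\delta$ violating \eqref{div:intro}, there are counterexamples to comparison on every domain, in every dimension (Theorem \ref{thm:opt}).

Next, in (H2) we allow the cone $\cM_x$ to depend on $x$, and we replace (H3) with
\begin{equation}\label{loc:intro}
\text{$\cM$ has a strict approximator on each compact set $K\subset\ol\Omega\setminus\Gamma$.}
\end{equation}
This means that there is a $C^2$ function which is strictly $\cM$-subharmonic at the points of $K\cap\Omega$ and tends to $-\infty$ along $K$ at $\de\Omega$. Our main result, Theorem \ref{thm:main}, states that \eqref{loc:intro} implies \eqref{CP} for every weakly fiberegular $\cM$-monotone subequation. It also states the converse when $\cM$ is itself weakly fiberegular, and hence for all constant cones. Nothing is assumed about $\Omega$ or $\Gamma$. In contrast, (H3) is necessary in neither version, even for constant cones on polygons (Examples \ref{exe:L} and \ref{exe:square}).

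Condition \eqref{loc:intro} has a geometric meaning. For $\Gamma=\de\Omega$ it says that $\Omega$ contains no {\em trap}, a compact set on which strict $\cM$-subharmonics have no local maxima. If $\cM$ is constant, we associate to it a convex cone $\cC\subset\R^n$, and we let $\de_\cM\Omega$ be the closure of the set of boundary points reached from inside $\Omega$ by segments with direction in $\cC$. For $\Omega=\intr\ol\Omega$ and $\Gamma$ closed, Theorem \ref{thm:bdy} gives
\[
\text{\eqref{CP} holds for all these $\cF$}\quad\Longleftrightarrow\quad\text{$\Omega$ contains no trap and $\Gamma\supset\de_\cM\Omega$.}
\]
The implication $\Leftarrow$ holds for every $\Omega$. Thus the elliptic version for this class of subequations always implies the parabolic version with $\Gamma=\de_\cM\Omega$.

In the plane we determine, for every constant cone, which convex domains contain a trap (Theorem \ref{thm:plane}). Consider for instance the {\em fundamental family} of \cite{CHLP},
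\begin{equation}\label{FF}
\cM(\gamma,\cD,R):=\big\{(r,p,A):\ r\le-\gamma|p|,\ p\in\cD,\ A\ge\tfrac{|p|}{R}I\big\},
\end{equation}
where $\gamma\ge0$, $0<R<\infty$ and $\cD$ is a closed convex cone with non-empty interior. In \cite[Theorem 5.3]{CPR}, $\Omega$ must lie in a translate of $\cD\cap B_R(0)$. For convex planar $\Omega$, the exact condition is that $\Omega$ contains no translate of the arc $\cD\cap\de B_R(0)$ (Corollary \ref{cor:FF}).

We now compare these results with earlier work. Condition (H1) comes from Cirant and Payne \cite{CP17,CP21}. For pure second order equations, Brustad \cite{B} found a weaker condition which also covers the structural condition (3.14) of \cite{CIL} for non-degenerate operators, and he asked whether it extends to equations involving $u$ and $Du$. For subequations, his condition gives $\delta(\alpha)=c\alpha^{-1/2}$ (Proposition \ref{prop:WF}). Hence Theorem \ref{thm:main} provides such an extension for monotone subequations, while also lowering the threshold. The threshold is reminiscent of the criterion of Watanabe and Yamada \cite{WY} for pathwise uniqueness. Variable cones with a global approximator are used in \cite{HL11}, for subequations which are locally affinely jet-equivalent to constant ones.

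Concerning necessity, it is shown in \cite{CHLP} that comparison fails for the cone $\{A\ge|p|I/R\}$ on balls of radius larger than $R$; see also \cite{BGI}. Berestycki, Capuzzo Dolcetta, Porretta and Rossi \cite{BCPR} characterize by a generalized eigenvalue a different maximum principle, whose boundary condition is imposed in the relaxed sense on all of $\de\Omega$. The closest precedents for our converse are the duality of Mari and Pessoa \cite{MP} between maximum principles at infinity and semicontinuous Khas'minskii potentials, and Shcherbina's characterization \cite{Sh} of the compact sets carrying a strictly plurisubharmonic function. Traps are the analogue of S\l odkowski's local maximum sets \cite{Sl}. The cone $\cC$ is suggested by the propagation sets of the linear theory \cite{Hi,SV}.

All of our necessity statements concern the class of $\cM$-monotone subequations. A particular member of the class may satisfy comparison for other reasons.

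The paper is organized as follows. Section \ref{sec:back} fixes the notation. Sections \ref{sec:WF}--\ref{sec:main} lead to the main theorem. Sections \ref{sec:bdy} and \ref{sec:dom} treat reduced boundaries and domains for constant cones. Section \ref{sec:opt} contains the counterexamples and Section \ref{sec:PDE} the application to PDEs.

\section{Background on subequations and monotonicity cones}\label{sec:back}

In this section we collect the definitions that we need. The space of $2$-jets is $\cJ^2=\R\times\R^n\times\cS(n)$, with norm $\max\{|r|,|p|,\|A\|\}$, where $\|A\|$ is the operator norm. Its open balls are denoted by $\cB_\eta(J)$. We write $\lambda_1(A)$ for the least eigenvalue of $A$, and we set $\cM_0:=\{(r,0,A):r\le0,\ A\ge0\}$. For $\varphi\in C^2$, let $J^2_x\varphi:=(\varphi(x),D\varphi(x),D^2\varphi(x))$.

\begin{defn}
A {\em subequation} on $\Omega$ is a set $\cF\subset\Omega\times\cJ^2$ which is the closure of its interior in $\Omega\times\cJ^2$, and whose fibers satisfy
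\[
\cF_x+\cM_0\subset\cF_x,\qquad\cF_x=\ol{\intr(\cF_x)},\qquad(\intr\cF)_x=\intr(\cF_x).
\]
An {\em upper (lower) test jet} of a function at $x$ is the jet $J^2_x\varphi$ of a $C^2$ function which touches it locally from above (below) at $x$. An upper semicontinuous $u:\Omega\to[-\infty,\infty)$ is {\em $\cF$-subharmonic} if at each $x$ its upper test jets lie in $\cF_x$. A lower semicontinuous $w:\Omega\to(-\infty,\infty]$ is {\em $\cF$-superharmonic} if at each $x$ its lower test jets lie outside $\intr\cF_x$. Equivalently, $-w$ is subharmonic for the {\em dual} $\wt\cF:=-(\intr\cF)^c$.
\end{defn}

\begin{defn}
A {\em monotonicity cone subequation} is a subequation $\cM$ whose fibers are non-empty convex cones with vertex at the origin, different from $\cJ^2$. They may depend on $x$. A subequation $\cF$ is {\em $\cM$-monotone} if $\cF_x+\cM_x\subset\cF_x$ for each $x$.
\end{defn}

In this situation $\cM$ is itself $\cM$-monotone, and
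\begin{equation}\label{basic}
\cM_0\subset\cM_x,\qquad0\notin\intr\cM_x,\qquad\cF_x+\intr\cM_x\subset\intr\cF_x.
\end{equation}
We call a $C^2$ function $g$ {\em strict} at $x$ if $J^2_xg\in\intr\cM_x$. Strictness is an open condition in $(x,J^2_xg)$. It is preserved if one multiplies $g$ by a positive constant or subtracts a positive constant from $g$. By definition, $z$ fails to be $\wt\cM$-subharmonic at $x_0$ exactly when there is a $g$, strict at $x_0$, with
\begin{equation}\label{test}
z+g\le0\ \text{near}\ x_0,\qquad z(x_0)+g(x_0)=0.
\end{equation}
Subtracting $\veps|x-x_0|^2$, we may then assume that $g$ is strict on a small closed ball $\ol B$ about $x_0$ and that $z+g<0$ on $\ol B\setminus\{x_0\}$.

\begin{remark}\label{rem:zero}
A function $z\ge0$ is $\wt\cM$-subharmonic at each of its zeros. Indeed, at a zero \eqref{test} gives $-J^2_{x_0}g\in\cM_0$, and hence $0\in\intr\cM_{x_0}$, contrary to \eqref{basic}.
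\end{remark}

\section{Weak fiberegularity}\label{sec:WF}

In this section we introduce the regularity condition and check that it is implied by the known ones. For $\alpha\ge1$, an {\em $\alpha$-pair at $(x,y)$ of height $r$} consists of jets $J=(r,\alpha(x-y),A)$ and $J'=(r,\alpha(x-y),A')$ with
\begin{equation}\label{CI}
-3\alpha\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}A&0\\0&-A'\end{pmatrix}\le3\alpha\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
Note that \eqref{CI} implies $A\le A'$ and $\|A\|\le3\alpha$.

\begin{defn}\label{defn:WF}
A subequation $\cF$ is {\em weakly fiberegular} if for all $x_0\in\Omega$, $r\in\R$ and $\eta>0$ there are a neighborhood $U$ of $x_0$ and a bounded measurable $\delta:[1,\infty)\to[0,\infty)$ satisfying \eqref{div:intro} such that
\begin{equation}\label{WF}
\cB_\eta(J)\subset\cF_x\quad\Longrightarrow\quad\cB_\eta(J')\cap\cF_y\ne\emptyset
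\end{equation}
whenever $\alpha\ge1$, $x,y\in U$, $|x-y|<\delta(\alpha)$ and $(J,J')$ is an $\alpha$-pair at $(x,y)$ of height $r$.
\end{defn}

\begin{prop}\label{prop:WF}
A subequation $\cF$ is weakly fiberegular in each of the following cases. Here $s:=|x-y|$, $(J,J')$ is any $\alpha$-pair at $(x,y)$, and $\omega$ is a modulus of continuity.
\begin{enumerate}[label=(\alph*)]
\item Near each point and for each height, $J\in\cF_x$ implies $\dist(J',\cF_y)\le\omega\big(\alpha s^2\log\frac1s+s\big)$.
\item $\cF$ is fiberegular.
\item $\cF=\{F\ge0\}$, where $F(x,J)-F(y,J')\le\omega(\alpha s^2+s)$ and, for some jet $J_0$ and each $t>0$, the function $F(\cdot,\cdot+tJ_0)-F$ has a positive infimum.
\item $\cF_x=\R\times\R^n\times\Theta(x)$ satisfies Brustad's condition: for all $x_0$ and $\eta>0$ there is $t>0$ such that $\dist(A(I-\sigma A)^{-1},\Theta(y))<\eta$ whenever $x,y\in B_t(x_0)$, $\sigma=s^2/t$, $A\in\Theta(x)$ and $\sigma\|A\|<1$.
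\end{enumerate}
\end{prop}

\begin{proof}
(a) Take $\delta(\alpha)=\veps(\alpha\log(e\alpha))^{-1/2}$ with $\veps<1/2$, which satisfies \eqref{div:intro}. Since $\delta(\alpha)\ge\veps/\alpha$ and $s^2\log\frac1s$ increases on $(0,1/2)$, for $s<\delta(\alpha)$ the argument of $\omega$ is at most $\veps^2(1+\log\frac1\veps)+\veps$. This is as small as we wish.

(b) If $J\in\cF_x$, then $J'\in\cF_x$ because $A\le A'$. So (a) holds, by the local uniform continuity of $x\mapsto\cF_x$.

(c) If $J\in\cF_x$, then $J'+tJ_0\in\cF_y$ as soon as $\omega(\alpha s^2+s)$ is less than the infimum in question. So (a) holds.

(d) Take $\delta(\alpha)=(t/3\alpha)^{1/2}$. If $s<\delta(\alpha)$, then $\sigma\|A\|\le3\alpha\sigma<1$. For $\sigma>0$, \eqref{CI} gives
\[
\pair{A'\zeta}{\zeta}\ge\sup_\xi\big(\pair{A\xi}{\xi}-\sigma^{-1}|\xi-\zeta|^2\big)=\pair{A(I-\sigma A)^{-1}\zeta}{\zeta}.
\]
Thus $A'\ge A(I-\sigma A)^{-1}$, which is also true for $\sigma=0$. Hence $\dist(A',\Theta(y))<\eta$ if $A\in\Theta(x)$.
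\end{proof}

\section{The Subharmonic Addition Theorem}\label{sec:SAT}

The proof of subharmonic addition in \cite{CPR} rests on a uniform translation property, which is not available here. We use instead the Theorem on Sums \cite[Theorem 3.2 and (3.10)]{CIL}, in the following form. Suppose that $u_1$ and $-w_1$ are upper semicontinuous and that $u_1(x)-w_1(y)-\frac\alpha2|x-y|^2$ has a finite local maximum at $(x,y)$. Then there are $A,A'$ satisfying \eqref{CI} such that $(u_1(x),\alpha(x-y),A)$ is a limit of upper test jets of $u_1$ at points tending to $x$, and $(w_1(y),\alpha(x-y),A')$ is a limit of lower test jets of $w_1$ at points tending to $y$. (Infinite values are removed by truncation.)

\begin{thm}[Subharmonic addition]\label{thm:SAT}
Let $\cF$ be weakly fiberegular and $\cM$-monotone. If $u$ is $\cF$-subharmonic and $w$ is $\cF$-superharmonic, then $u-w$ is $\wt\cM$-subharmonic.
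\end{thm}

\begin{proof}
Suppose that \eqref{test} holds for $z=u-w$, with $\ol B$ as described there. Set $u_1:=u+g/2$, $w_1:=w-g/2$ and $r:=u_1(x_0)=w_1(x_0)$. Choose $\eta>0$ and shrink $B$ so that
\begin{equation}\label{room}
\cB_{2\eta}\big(\tfrac12J^2_xg\big)\subset\intr\cM_x\quad\text{for each}\ x\in\ol B.
\end{equation}
Let $U$ and $\delta$ correspond to $(x_0,r,\eta)$, and shrink $B$ again so that $\ol B\subset U$. For $\alpha>0$ let
\[
m(\alpha):=\max_{x,y\in\ol B}\Big(u_1(x)-w_1(y)-\frac\alpha2|x-y|^2\Big)\ge0,
\]
and let $(x_\alpha,y_\alpha)$ be a maximum point. As a finite maximum of affine functions, $m$ is convex, and $m'(\alpha)=-\frac12|x_\alpha-y_\alpha|^2$ wherever the derivative exists. Hence
\[
\int_1^\infty|x_\alpha-y_\alpha|^2\,d\alpha\le2m(1)<\infty.
\]
By \eqref{div:intro}, there are arbitrarily large $\alpha$ with $|x_\alpha-y_\alpha|<\delta(\alpha)$.

Since $m\ge0$, we have $u_1(x_\alpha)\ge w_1(y_\alpha)$, and $|x_\alpha-y_\alpha|\to0$ as $\alpha\to\infty$. As $u_1<w_1$ on $\ol B\setminus\{x_0\}$, semicontinuity gives $x_\alpha,y_\alpha\to x_0$, and then $u_1(x_\alpha),w_1(y_\alpha)\to r$. So we can fix $\alpha\ge1$ such that $x:=x_\alpha$ and $y:=y_\alpha$ lie in $B$, $|x-y|<\delta(\alpha)$, and $u_1(x)$, $w_1(y)$ differ from $r$ by less than $\eta$.

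Let $J_1$ and $J_1'$ be the two jets given by the Theorem on Sums. Since $\cF$ is closed and $\intr\cF$ is open,
\[
J_1-\tfrac12J^2_xg\in\cF_x,\qquad J_1'+\tfrac12J^2_yg\notin\intr\cF_y.
\]
By \eqref{room} and \eqref{basic}, $\cB_{2\eta}(J_1)\subset\cF_x$ and $\cB_{2\eta}(J_1')\cap\cF_y=\emptyset$. Replacing the first entries of $J_1$ and $J_1'$ with $r$, we obtain an $\alpha$-pair which violates \eqref{WF}.
\end{proof}

\section{A necessary and sufficient condition for potential theoretic comparison}\label{sec:main}

In this section we prove the main theorem and give its elliptic version a geometric form.

\begin{defn}
Let $K\subset\ol\Omega$ be compact. A {\em strict approximator on $K$} is a function $\psi$ which is $C^2$ on a neighborhood of $K\cap\Omega$, is strict at each point of $K\cap\Omega$, and is such that $\{x\in K\cap\Omega:\psi(x)\ge t\}$ is compact for each $t\in\R$.
\end{defn}

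The function in (H3) is a strict approximator on all compact subsets of $\ol\Omega\setminus\Gamma$ at once. Hence the implication (a) $\Rightarrow$ (c) below contains both parts of \cite[Theorem 5.2]{CPR}.

\begin{thm}[The Sharp Comparison Theorem]\label{thm:main}
Let $\cM$ be a monotonicity cone subequation on a bounded open set $\Omega$, and let $\Gamma$ be any subset of $\de\Omega$. Consider the statements:
\begin{enumerate}[label=(\alph*)]
\item $\cM$ has a strict approximator on each compact subset of $\ol\Omega\setminus\Gamma$;
\item if $z\in\USC(\ol\Omega)$ is $\wt\cM$-subharmonic in $\Omega$ and $z\le0$ on $\Gamma$, then $z\le0$ in $\Omega$;
\item \eqref{CP} holds for every weakly fiberegular $\cM$-monotone subequation on $\Omega$.
\end{enumerate}
Then {\rm (a)} $\Leftrightarrow$ {\rm (b)} $\Rightarrow$ {\rm (c)}. If $\cM$ is weakly fiberegular, in particular if it has constant coefficients, then all three statements are equivalent.
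\end{thm}

\begin{proof}
Theorem \ref{thm:SAT} gives (b) $\Rightarrow$ (c). If $\cM$ is weakly fiberegular, then (c) with $\cF=\cM$, $u=0$ and $w=-z$ gives (b).

\medskip
\noindent\underline{(a) implies (b).} Suppose that $z(x_1)>c>0$ for some $x_1\in\Omega$. Then $K:=\{z\ge c\}$ is a compact subset of $\ol\Omega\setminus\Gamma$. Let $\psi$ be a strict approximator on $K$. Subtracting a constant, we may assume that $\psi<0$ on $K\cap\Omega$. For small $\veps>0$, the function $z+\veps\psi$ attains a maximum $m>c$ over $K\cap\Omega$, say at $x_0$. At points near $x_0$ which are not in $K$, we have $z+\veps\psi<c$. So $g=\veps\psi-m$ satisfies \eqref{test}, a contradiction.

\medskip
\noindent\underline{(b) implies (a).} We apply Perron's method to finite families of local strict subharmonics, and then glue them in the manner of Richberg \cite{Ri}. Fix a compact $K\subset\ol\Omega\setminus\Gamma$ and set $Y:=K\cap\Omega$.

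\smallskip
{\em Step 1: a Perron function.} A {\em patch} is a pair $(B,g)$, where $B\Subset\Omega$ is an open ball and $g$ is $C^2$, negative and strict near $\ol B$. For a finite family $\sP$ of patches, let
\[
h_\sP(x):=\max\big(\{-1\}\cup\{g(x):(B,g)\in\sP,\ x\in B\}\big).
\]
This function is lower semicontinuous. Call $\sP$ {\em admissible} if $g<h_\sP$ on $Y\cap\de B$ for each $(B,g)\in\sP$. The empty family is admissible, and so is a finite union of admissible families. Let $h$ be the supremum of $h_\sP$ over all admissible $\sP$. Then $h$ is lower semicontinuous and $-1\le h\le0$. A covering argument gives:
\begin{equation}\label{dini}
\text{if $f$ is continuous and $f<h$ on a compact $Q\subset Y$, then $f<h_\sP$ on $Q$ for an admissible $\sP$.}
\end{equation}

We claim that $h=0$ on $Y$. Define $z:=-h$ on $Y$, $z:=1$ on $K\cap\de\Omega$ and $z:=0$ on $\ol\Omega\setminus K$. Then $z\in\USC(\ol\Omega)$, $z\ge0$ and $z=0$ on $\Gamma$. By (b), it is enough to show that $z$ is $\wt\cM$-subharmonic in $\Omega$.

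Suppose that \eqref{test} holds. By Remark \ref{rem:zero}, $z(x_0)>0$, so $x_0\in Y$ and $g(x_0)=h(x_0)<0$. For a small ball $B$ about $x_0$ and a small $\veps>0$, the pair $(B,g+\veps)$ is a patch and $g+\veps<h$ on $Y\cap\de B$. By \eqref{dini}, $g+\veps<h_\sP$ on $Y\cap\de B$ for some admissible $\sP$. Then $\sP\cup\{(B,g+\veps)\}$ is admissible, whence $h(x_0)\ge h(x_0)+\veps$. This contradiction proves the claim.

\smallskip
{\em Step 2: stacking the families.} Using \eqref{dini}, choose admissible families $\sP_1,\sP_2,\dots$ recursively so that $h_{\sP_j}>-1/2$ on $\{x\in Y:\dist(x,\de\Omega)\ge1/j\}$ and, if $j\ge2$, on $Y\cap\ol B$ for every ball $B$ of $\sP_{j-1}$. The patches $(B,g-j/2)$ with $(B,g)\in\sP_j$ will be said to have {\em generation} $j$. List the patches of all generations as $(B_i,g_i)$. Their balls cover $Y$, and $g_i<-j/2$ in generation $j$.

Let $i$ have generation $j$ and let $x\in Y\cap\de B_i$. Then there is an index $k$, of generation $j$ or $j+1$, with $x\in B_k$ and $g_k(x)>g_i(x)$. Indeed, if $h_{\sP_j}(x)>-1$, admissibility provides $k$ in generation $j$. Otherwise $g_i(x)<-1-j/2$, and the inequality $h_{\sP_{j+1}}(x)>-1/2$ provides $k$ in generation $j+1$.

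By compactness and lower semicontinuity, we can even require $g_k(x)>g_i(x)+\veps_j$, where $\veps_j>0$ depends only on $j$. Put $\veps_0:=1$, and $\eta_k:=\min\{\veps_{j-1},\veps_j\}$ if $k$ has generation $j$. We obtain:
\begin{equation}\label{gap}
\text{if $x\in Y\cap\de B_i$, then $x\in B_k$ and $g_i(x)<g_k(x)-\eta_k$ for some $k$.}
\end{equation}

{\em Step 3: gluing.} Let $\chi_i(t):=(t_+/\eta_i)^3$. For $x\in\bigcup_iB_i$, define $\psi(x)$ as the solution $t$ of
\begin{equation}\label{implicit}
\sum_{i\,:\,x\in B_i}\chi_i\big(g_i(x)-t\big)=1.
\end{equation}
For $t$ bounded below, only finitely many generations contribute. So the sum is continuous in $t$, goes from $+\infty$ to $0$, and decreases strictly while it is positive. Hence $\psi$ is well defined. Moreover, $\psi\ge g_k-\eta_k$ on $B_k$ for every $k$.

Fix $x_0\in Y$. Near $x_0$ the function $\psi$ is bounded below, so only finitely many indices contribute to \eqref{implicit}. Those with $x_0\notin\ol{B_i}$ do not appear near $x_0$. Those with $x_0\in\de B_i$ contribute zero near $x_0$, since $g_i<\psi$ there by \eqref{gap}. Thus, near $x_0$, $\psi$ solves \eqref{implicit} with a fixed finite set of indices whose balls contain $x_0$. By the implicit function theorem, $\psi$ is $C^2$ there.

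Let $\theta_i\ge0$ be proportional to $\chi_i'(g_i-\psi)$, with $\sum\theta_i=1$. Differentiating \eqref{implicit} twice and using $\chi_i''\ge0$, we find
\[
D\psi=\sum\theta_iDg_i,\qquad D^2\psi\ge\sum\theta_iD^2g_i.
\]
Also $\psi\le\sum\theta_ig_i$, because $\theta_i>0$ only where $g_i>\psi$. Therefore
\[
J^2_{x_0}\psi\in\sum\theta_iJ^2_{x_0}g_i+\cM_0\subset\intr\cM_{x_0}.
\]
Finally, $\psi<-j/2$ outside the finitely many balls of generation less than $j$. So $\psi$ is a strict approximator on $K$.
\end{proof}

\begin{defn}
A non-empty compact set $T$ is a {\em trap} for $\cM$ if no function which is strict at a point $x_0\in T$ has a local maximum relative to $T$ at $x_0$.
\end{defn}

As in \eqref{test}, $T$ fails to be a trap exactly when there are a ball $B$, a point $x_0\in T\cap B$ and a function $g$, strict on $\ol B$, such that
\begin{equation}\label{notrap}
g<g(x_0)\quad\text{on}\ T\cap\de B.
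\end{equation}

\begin{lem}\label{lem:max}
If $z$ is $\wt\cM$-subharmonic on an open set and attains a positive maximum $m$ exactly on a compact set $T$, then $T$ is a trap.
\end{lem}

\begin{proof}
Otherwise \eqref{notrap} holds with a small ball $B$. On the compact set $\de B\cap\{g\ge g(x_0)\}$ we have $\sup z<m$. So for small $\veps>0$ we have $z+\veps g<m+\veps g(x_0)$ on $\de B$, and the maximum $m_\veps$ of $z+\veps g$ over $\ol B$ is positive and is attained in $B$. Then $\veps g-m_\veps$ satisfies \eqref{test} at a maximum point, a contradiction.
\end{proof}

\begin{cor}\label{cor:trap}
For $\Gamma=\de\Omega$, statements {\rm (a)} and {\rm (b)} of Theorem \ref{thm:main} hold if and only if $\Omega$ contains no trap.
\end{cor}

\begin{proof}
A trap has no strict approximator. If (b) fails, Lemma \ref{lem:max} provides a trap.
\end{proof}

\section{The smallest reduced boundary}\label{sec:bdy}

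In this section and the next, $\cM\subset\cJ^2$ has constant coefficients, so that translates of traps are traps. Define
\[
\cD_\cM:=\{p:(0,p,t\,p\otimes p)\in\cM\ \ \forall\,t\in\R\},\qquad\cC:=\{v:\pair vp\ge0\ \ \forall\,p\in\cD_\cM\}.
\]

\begin{defn}
The {\em $\cM$-boundary} $\de_\cM\Omega$ is the closure of the set of points $y\in\de\Omega$ for which there is $v\in\cC$ with $y-tv\in\Omega$ for all $t\in(0,1]$.
\end{defn}

\begin{thm}[The Reduced Boundary Theorem]\label{thm:bdy}
Let $\cM$ have constant coefficients.
\begin{enumerate}[label=(\roman*)]
\item If $\Omega$ contains no trap, then the statements of Theorem \ref{thm:main} hold for $\Gamma=\de_\cM\Omega$.
\item If $\Omega=\intr\ol\Omega$ and $\Gamma$ is closed, then they hold if and only if $\Omega$ contains no trap and $\Gamma\supset\de_\cM\Omega$.
\end{enumerate}
\end{thm}

The Laplacian on a punctured disc shows that (ii) needs some hypothesis on $\Omega$.

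The proof uses a dual description of $\cC$. Let $\cM^\circ$ be the set of linear forms
\[
L(r,p,A)=-cr+\pair bp+\tr(aA),\qquad a\in\cS(n),
\]
which are non-negative on $\cM$. They satisfy $c\ge0$ and $a\ge0$, and $\cM=\{J:L(J)\ge0\ \forall L\in\cM^\circ\}$. Thus $p\in\cD_\cM$ if and only if $\pair bp\ge0$ and $ap=0$ for every $L\in\cM^\circ$. In particular, $b\in\cC$ and $\ran a\subset\cC$. Since $\ran(a+a')=\ran a+\ran a'$ for $a,a'\ge0$, the set
\[
\cC_0:=\{b+a\xi:\ L\in\cM^\circ,\ \xi\in\R^n\}
\]
is a convex cone. Its polar is $\cD_\cM$, so $\cC=\ol{\cC_0}$ by the bipolar theorem.

\begin{proof}[Proof of Theorem \ref{thm:bdy}{\rm (i)}]
Considering the first point at which a segment leaves $\Omega$, we see that for any ball $B$ disjoint from $\de_\cM\Omega$,
\begin{equation}\label{inv}
x\in\Omega\cap B,\quad v\in\cC,\quad x+v\in B\quad\Longrightarrow\quad x+v\in\Omega.
\end{equation}
Suppose that $z$ violates statement (b). Extend $z|_\Omega$ by $-\infty$ to $\R^n$, and let $\hat z$ be the upper semicontinuous envelope of the extension. Then $\hat z=z$ in $\Omega$, $\hat z\le0$ on $\de_\cM\Omega$ and $\max\hat z>0$. We will find a trap in $\Omega$.

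\smallskip
{\em Step 1: $\hat z$ is $\wt\cM$-subharmonic on $\R^n\setminus\de_\cM\Omega$.} Only the points $y\in\de\Omega\setminus\de_\cM\Omega$ need attention. Let $B_{3\rho}(y)$ be disjoint from $\de_\cM\Omega$, and let $d:=\dist(\cdot,\R^n\setminus\Omega)$. If $x\in\Omega\cap B_\rho(y)$, $v\in\cC$ and $|v|<\rho$, then \eqref{inv}, applied to the points of $B_{d(x)}(x)$, gives $d(x+v)\ge d(x)$.

Hence, if $\varphi$ touches $-\veps/d$ from above at $x$, then $\varphi(x)<0$ and $\varphi(x+v)\ge\varphi(x)$ for small $v\in\cC$. For each $L\in\cM^\circ$ we deduce that $\pair b{D\varphi(x)}\ge0$ and that $D^2\varphi(x)\ge0$ on $\ran a$, so $L(J^2_x\varphi)\ge0$. Thus $-\veps/d$ is $\cM$-subharmonic in $\Omega\cap B_\rho(y)$ for each $\veps>0$. By Theorem \ref{thm:SAT} with $\cF=\cM$, the function $z-\veps/d$ is $\wt\cM$-subharmonic there.

Now suppose that \eqref{test} holds for $\hat z$ at $y$, with a ball $\ol B\subset B_\rho(y)$. The function $z-\veps/d+g$ attains a maximum $m_\veps$ over $\Omega\cap\ol B$. By the definition of $\hat z(y)$, $m_\veps\to0$ as $\veps\to0$. Since $\max_{\de B}(\hat z+g)<0$, for small $\veps$ the maximum is attained in $\Omega\cap B$, and $g-m_\veps$ is strict on $\ol B$. This contradicts the subharmonicity of $z-\veps/d$.

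\smallskip
{\em Step 2: a minimal trap.} By Lemma \ref{lem:max}, $\ol\Omega\setminus\de_\cM\Omega$ contains a trap. If \eqref{notrap} holds for the intersection of a chain of compact sets, then it holds for some member of the chain. So by Zorn's lemma there is a trap $T\subset\ol\Omega\setminus\de_\cM\Omega$ which is minimal for inclusion. It is connected, since its non-empty relatively open and closed subsets are traps.

Let $p\in\cD_\cM$, and let $T'$ be the set where $\pair px$ is maximal on $T$. If \eqref{notrap} held for $T'$ and $g$, it would hold for $T$ and $g+\Lambda(\pair px-C)$ with $\Lambda$ large. The latter function is strict on $\ol B$ for large $C$, since $(0,p,0)\in\cM$. Hence $T'$ is a trap, and $T'=T$. Therefore the differences of points of $T$ are orthogonal to $\cD_\cM$, and so belong to $\cC$.

\smallskip
{\em Step 3: moving the trap inside.} Choose $\rho>0$ so that $B_{2\rho}(x)\cap\de_\cM\Omega=\emptyset$ for all $x\in T$. Pick $x_0\in T$ and a vector $e$ with $|e|<\rho$ and $x_0+e\in\Omega$. If $x,x'\in T$, $|x-x'|<\rho$ and $x+e\in\Omega$, then $x'+e\in\Omega$ by \eqref{inv}. Since $T$ is connected, the trap $T+e$ lies in $\Omega$.
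\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdy}{\rm (ii)}]
In view of (i) and Corollary \ref{cor:trap}, it remains to disprove statement (b) when $\Gamma\not\supset\de_\cM\Omega$. As $\Gamma$ is closed, there are then a ball $B$ disjoint from $\Gamma$, a point $y\in B\cap\de\Omega$ and $v_0\in\cC$ with $y-v_0\in B\cap\Omega$. The point $y$ is a limit of points outside $\ol\Omega$, and $\cC=\ol{\cC_0}$. So we can find $x_1\in B\cap\Omega$, $L\in\cM^\circ$ and $v=b+a\xi$ with $x_1+v\in B\setminus\ol\Omega$. In particular $L\ne0$, so $L>0$ on $\intr\cM$.

Choose $\rho>0$ so that the closed $\rho$-neighborhood of the segment $[x_1,x_1+v]$ lies in $B$, and that of $x_1+v$ misses $\ol\Omega$. For $s\in[0,1]$ and $\zeta\in\ran a$ with $|\zeta|\le\rho$, set $q:=\rho^2-|\zeta|^2$ and $Z(s,\zeta):=e^{\lambda s}q^2$. Fix $\lambda$ so large that
\[
E:=(\lambda-c)q^2+8\pair{a\zeta}\zeta+4q\big(\pair{a\xi}\zeta-\tr a\big)\ge0
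\]
for all these $\zeta$. This is possible because $a$ is positive definite on $\ran a$, so that the second term dominates where $q$ is small.

Let $z(x)$ be the maximum of $Z(s,\zeta)$ over all representations $x=x_1+sv+\zeta$, with $z(x):=0$ if there is none. Then $z\ge0$ is upper semicontinuous, $z=0$ on $\Gamma$ and $z(x_1)>0$.

Let $\varphi$ touch $z$ from above at a point $x=x_1+sv+\zeta\in\Omega$, where $z(x)=Z(s,\zeta)>0$. Then $s<1$ and $|\zeta|<\rho$, and the function $\varphi(x_1+s'v+\zeta')-Z(s',\zeta')$ has a local minimum $0$ at $(s,\zeta)$. Hence, at $x$,
\[
\pair v{D\varphi}\ge\lambda Z,\qquad\pair{a\xi}{D\varphi}=\pair{a\xi}{D_\zeta Z},\qquad\tr(aD^2\varphi)\ge\tr(aD^2_\zeta Z).
\]
Since $b=v-a\xi$, we get $L(J^2_x\varphi)\ge e^{\lambda s}E\ge0$, so $-\varphi$ is not strict at $x$. Together with Remark \ref{rem:zero}, this shows that $z$ is $\wt\cM$-subharmonic in $\Omega$. Thus (b) fails.
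\end{proof}

\begin{example}[An L-shaped domain]\label{exe:L}
In the $(x,t)$-plane let $\cM=\{p_t\le0,\ A_{xx}\ge0\}$, the cone used for Krylov's parabolic Monge--Amp\`ere operator in \cite[Example 8.4]{CPR}. The function $x^2-t$ is strict, so there are no traps, and $\cC=\{v_t\le0\}$. Let
\[
\Omega=\big((0,2)\times(0,1)\big)\cup\big((0,1)\times(0,2)\big).
\]
By Theorem \ref{thm:bdy}, no boundary data are needed on $(1,2)\times\{1\}$ or on $(0,1)\times\{2\}$. However, (H3) fails for this $\Gamma$. Indeed, $\psi$ would be convex in $x$, and so $\psi(\frac12,t)\le\frac45\psi(\frac14,t)+\frac15\psi(\frac32,t)\to-\infty$ as $t\nearrow1$, although $(\frac12,1)\in\Omega$.
\end{example}

\section{Characterizations of the domains on which comparison holds}\label{sec:dom}

In this section we locate the traps of a constant cone. We begin with a test that involves only level sets.

\begin{lem}\label{lem:level}
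Let $T$ be a trap, let $\varphi$ be $C^2$ near $x_0\in T$, and let $p=D\varphi(x_0)$. Suppose that $(r,p,A)\in\intr\cM$ and that $D^2\varphi(x_0)-A$ is positive definite on $p^\perp$. Then $\varphi|_T$ has no local maximum at $x_0$.
\end{lem}

\begin{proof}
Normalize $\varphi(x_0)=0$. For large $t$ we have $D^2\varphi(x_0)+t\,p\otimes p\ge A$, so $r+\varphi+t\varphi^2/2$ is strict at $x_0$. Near $x_0$ it is an increasing function of $\varphi$.
\end{proof}

Now let $n=2$, $\nu_\theta:=(\cos\theta,\sin\theta)$ and $\tau_\theta:=(-\sin\theta,\cos\theta)$. Define the {\em critical curvature}
\[
\kappa(\theta):=\inf\{\pair{A\tau_\theta}{\tau_\theta}:\ (r,\nu_\theta,A)\in\intr\cM\ \text{for some}\ r\}\in[-\infty,+\infty].
\]
Since $\intr\cM$ is open, $\kappa$ is upper semicontinuous and the infimum is never attained. If $\kappa\ge0$, then $\varrho:=1/\kappa$ is lower semicontinuous with values in $[0,+\infty]$. The support function of a compact set $T$ is $h(\theta):=\max_{x\in T}\pair x{\nu_\theta}$. Recall that $h''+h$ is a finite non-negative measure on the circle.

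\begin{thm}[Planar domains]\label{thm:plane}
Let $n=2$.
\begin{enumerate}[label=(\roman*)]
\item Traps exist if and only if $\kappa\ge0$ and $\int_0^{2\pi}\varrho\,d\theta<\infty$.
\item In that case, a bounded convex open set $\Omega$ contains a trap if and only if it contains a non-empty compact convex set whose support function satisfies
\begin{equation}\label{supp}
h''+h\ge\varrho\,d\theta.
\end{equation}
\end{enumerate}
\end{thm}

By Corollary \ref{cor:trap}, part (i) identifies the planar cones which give comparison on all bounded domains.

\begin{proof}
Let $T$ be a trap, with support function $h$. Lemma \ref{lem:level}, applied to $\pair x{\nu_\theta}$ at a maximum point on $T$, shows that $\kappa\ge0$.

Let $f\in C^2$ touch $h$ from above at $\theta_0$, and let $x_0\in T$ realize $h(\theta_0)$. The function $f_1:=f-\pair{x_0}{\nu_\theta}$ has a local minimum $0$ at $\theta_0$, and $f_1''(\theta_0)=(f''+f)(\theta_0)$. Suppose that $f_1''(\theta_0)<\rho<\varrho(\theta_0)$. Then $\rho>0$, and $f_1\le\rho(1-\cos(\theta-\theta_0))$ near $\theta_0$. With $c:=x_0-\rho\nu_{\theta_0}$, this gives $\pair{x-c}{\nu_\theta}\le\rho$ for $x\in T$ and $\theta$ near $\theta_0$. Hence $|x-c|$ has a local maximum on $T$ at $x_0$. As $1/\rho>\kappa(\theta_0)$, this contradicts Lemma \ref{lem:level}.

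So $h''+h\ge\varrho$ in the viscosity sense. If $k\le\varrho$ is continuous and $G''=k-h$, then $(h-G)''\ge0$ in the viscosity sense. Hence $h-G$ is convex; that is, $h''+h\ge k\,d\theta$. Letting $k\nearrow\varrho$ gives \eqref{supp} for the convex hull of $T$. This proves necessity in (i) and (ii).

\smallskip
Conversely, let $\kappa\ge0$ and let $T\subset\Omega$ be compact and convex, satisfying \eqref{supp}. By Corollary \ref{cor:trap}, it is enough to show that $T$ has no strict approximator. Suppose that $\psi$ is one, with maximum over $T$ at $x_0$, and let $A:=D^2\psi(x_0)$.

If $D\psi(x_0)=0$, then $(\psi(x_0),\veps\nu_\theta,A)\in\intr\cM$ for small $\veps>0$ and all $\theta$. So $0\le\kappa(\theta)<\pair{A\tau_\theta}{\tau_\theta}/\veps$. Thus $\varrho>0$ everywhere, and $x_0$ is a strict local minimum of $\psi$. The latter forces $T=\{x_0\}$ and $h''+h=0$, contrary to \eqref{supp}.

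Otherwise, after scaling $\psi$, we have $D\psi(x_0)=\nu_{\theta_0}$. Choose $\rho>0$ with $\pair{A\tau_{\theta_0}}{\tau_{\theta_0}}>1/\rho>\kappa(\theta_0)$. Near $x_0$ the set $\{\psi\le\psi(x_0)\}$, and hence $T$, lies in the closed disc of radius $\rho$ about $c:=x_0-\rho\nu_{\theta_0}$. By convexity, $x_0$ is the only point of $T$ which realizes $h(\theta_0)$. So for $\theta$ near $\theta_0$ the points realizing $h(\theta)$ are close to $x_0$, and lie in this disc. Thus $H:=h-\pair c{\nu_\theta}-\rho$ has a local maximum $0$ at $\theta_0$. But \eqref{supp} gives $H''\ge\varrho-\rho-H$, which is bounded below by a positive constant near $\theta_0$. This is a contradiction.

Finally, if $\varrho$ is integrable, then $\frac12\int_0^{2\pi}|\sin(\theta-s)|\varrho(s)\,ds$ is a support function $h$ with $h''+h=\varrho(\theta)+\varrho(\theta+\pi)$. So large discs contain traps.
\end{proof}

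\begin{cor}[The fundamental family in the plane]\label{cor:FF}
Let $\Omega\subset\R^2$ be bounded, open and convex. Comparison with $\Gamma=\de\Omega$ holds for every weakly fiberegular $\cM(\gamma,\cD,R)$-monotone subequation if and only if $\Omega$ contains no translate of $\cD\cap\de B_R(0)$.
\end{cor}

\begin{proof}
Rotate so that $\cD\cap\de B_R(0)=\{R\nu_\theta:|\theta|\le\beta\}$ with $\beta\le\pi$. On $(-\pi,\pi)$ we have $\varrho=R$ for $|\theta|<\beta$, and $\varrho=0$ elsewhere. On this interval the support function of the arc is $h_0=R\cos((|\theta|-\beta)_+)$, and $h_0''+h_0=\varrho$. So the convex hull of the arc satisfies \eqref{supp}.

It remains to show that every compact convex $T$ satisfying \eqref{supp} contains a translate of the arc. We argue as in Blaschke's rolling theorem. Translate $T$ so that $(R,0)\in T$ and $h(0)=R$. Then $H:=h-h_0$ satisfies $H(0)=0$ and $H'(0^+)\ge0$, and $\mu:=H''+H$ is non-negative on $(0,\pi)$. Hence
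\[
H(\theta)=H'(0^+)\sin\theta+\int_{(0,\theta)}\sin(\theta-s)\,d\mu(s)\ge0\quad\text{for}\ 0<\theta<\pi.
\]
Similarly $H\ge0$ on $(-\pi,0)$, so $T$ contains the arc.
\end{proof}

\begin{example}[A square]\label{exe:square}
Let $\cM=\cM(\gamma,\R^2,R)$ and $\Omega=(-R,R)^2$. Comparison holds by Corollary \ref{cor:FF}, but (H3) fails. To see this, let $\psi$ be strict in $\Omega$, and let $m(s)$ be its mean over the circle $|x|=s<R$. The function $\lambda_1(D^2\psi)-|D\psi|/R$ is positive and continuous in $\Omega$, which contains arcs of the circle $|x|=R$. So its mean over $|x|=s$ is at least some $c>0$ for $s$ near $R$. If $\tau$ is the unit tangent, the mean of $\pair{D^2\psi\,\tau}\tau$ equals $m'(s)/s$. Hence $m'(s)/s\ge c+m'(s)/R$; that is, $m'(s)\ge csR/(R-s)$. So $\psi$ is not bounded above.
\end{example}

For $n\ge3$ we have no equally explicit description of the domains without traps. Still, the truncated cone of \cite[Theorem 5.3]{CPR} can be replaced with an infinite cylinder.

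\begin{prop}
Let $e$ be a unit vector with $\pair ep\ge0$ for all $p\in\cD$. Then the cylinder $(\intr\cD\cap\de B_R(0))+\R e$ contains no trap for $\cM(\gamma,\cD,R)$.
\end{prop}

\begin{proof}
The cylinder is open, so a compact subset $T$ of it also lies in the dilated cylinder in which $R$ is replaced with some $\rho<R$. Each $x\in T$ can then be written uniquely as $te+\rho\nu$, where $\nu\in\intr\cD$ is a unit vector and $t$ depends continuously on $x$. If $t$ attains its maximum $t_0$ at $x_0$, then $|x-t_0e|$ has a local maximum on $T$ at $x_0$. Apply Lemma \ref{lem:level} with $A=I/\rho'$, where $\rho<\rho'<R$.
\end{proof}

\section{Optimality of the hypotheses}\label{sec:opt}

In this section we show that the divergence condition \eqref{div:intro} cannot be relaxed.

\begin{thm}[Sharpness of weak fiberegularity]\label{thm:opt}
Let $\delta:[1,\infty)\to(0,\infty)$ be non-increasing with $\int_1^\infty\delta^2<\infty$, and let $\Omega\subset\R^n$ be any non-empty bounded open set. There are a subequation $\cF$ and $c>0$ with the following properties. For each $\eta\in(0,1]$, \eqref{WF} holds for all $\alpha$-pairs with $|x-y|<c\eta\,\delta(\alpha)$, but comparison with $\Gamma=\de\Omega$ fails. One can take $\cF$ to be monotone for
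\begin{enumerate}[label=(\alph*)]
\item the first order cone $\{r\le-\gamma|p|\}$ with some $\gamma>0$, if $n\ge1$;
\item the gradient-free cone $\{r\le0,\ A\ge0\}$, if $n\ge2$;
\item the pure second order cone $\{A\ge0\}$, if $n\ge3$.
\end{enumerate}
\end{thm}

All three cones satisfy (H3), with $\psi=|x|^2-C$ and $C$ large.

\begin{proof}
Assume that $0\in\Omega$. Extend $\delta$ by $\delta(1)$ to the left, and replace it with the larger function $\int_{\alpha-1}^\alpha\delta+(1+\alpha)^{-1}$. Then $\delta$ is continuous and strictly decreasing on $[0,\infty)$, with $\int\delta^2<\infty=\int\delta$.

If $\ell$ is continuous on $[0,\infty)$ and decreases strictly to $0$, let $\ell^*$ be its inverse, extended by $0$ beyond $\ell(0)$. Then
\[
\ell(\ell^*(s))\le s,\qquad\ell^*(0^+)=\infty,\qquad\int_0^\infty\ell^*=\int_0^\infty\ell,\qquad\int_0^\infty s\,\ell^*(s)\,ds=\frac12\int_0^\infty\ell^2.
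\]

For (a), let $G(\alpha):=\int_0^\alpha\delta$ and $\ell_0:=\delta\circ G^{-1}$, so that $\int\ell_0=\int\delta^2$. The function $\ell(t):=\int_0^\infty e^{-s}\ell_0((t-s)_+)\,ds$ is integrable, exceeds $\ell_0$ for $t>0$, and satisfies $\ell'=\ell_0-\ell\ge-\ell$. Set
\[
\vartheta(x,J):=\min\Big\{1,\frac{|x|}{\ell(|p|)}\Big\},\qquad\phi(s):=\int_0^s\ell^*(t)\,dt.
\]
Since $|\ell'|\le\ell$, the function $\vartheta$ is $1$-Lipschitz in $p$. For (b), let $\ell(t):=\delta(t/3)$ and set
\[
\vartheta(x,J):=\min\Big\{1,\frac{|x|}{\ell\big((-\lambda_1(A))_+\big)}\Big\},\qquad\phi(s):=\int_0^st\,\ell^*(t)\,dt.
\]

Consider an $\alpha$-pair with $|x-y|\le\delta(\alpha)$. Then $|p|\le G(\alpha)$ and $\|A\|\le3\alpha$, so in both cases the denominator at $J$ is at least $\delta(\alpha)$. As $\vartheta$ is non-increasing in $A$,
\begin{equation}\label{theta}
\vartheta(y,J')\le\vartheta(y,J)\le\vartheta(x,J)+|x-y|/\delta(\alpha).
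\end{equation}

In both cases $\phi$ is bounded, and $\phi(s)/s^2\to\infty$ as $s\to0$. So $-\phi(|x|)$ has no lower test jets at $0$. At $x\ne0$, each lower test jet satisfies $\vartheta(x,J)=1$. In (a) this holds because $|p|=\ell^*(|x|)$. In (b), differentiating the test function twice along a circle through $x$ centered at $0$ gives $\lambda_1(A)\le-\phi'(|x|)/|x|=-\ell^*(|x|)$.

Let $\gamma:=2\sup\phi$ and $\cF:=\{r+\gamma\vartheta(x,J)\le0\}$. This is a subequation, whose interior is given by the strict inequality, and it has the stated monotonicity. By \eqref{theta}, it satisfies \eqref{WF} with $c=\min\{1,1/\gamma\}$. Define
\[
u(0):=0,\qquad u(x):=-\gamma\ \ \text{for}\ x\ne0,\qquad w(x):=-\gamma/2-\phi(|x|)\ge-\gamma.
\]
The function $u$ is $\cF$-subharmonic, since $\vartheta\le1$ and $\vartheta(0,\cdot)=0$. The function $w$ is $\cF$-superharmonic, by the preceding paragraph. We have $u\le w$ away from $0$, but $u(0)>w(0)$.

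For (c), write $x=(x_1,x')$ with $x'\in\R^{n-1}$. Take $\phi$ and $\vartheta$ as in (b), with $|x'|$ in place of $|x|$, and let $\cF:=\{A_{11}\ge\vartheta(x,J)\}$. This is a subequation, because $A_{11}-\vartheta$ is continuous, non-decreasing in $A$ and strictly increasing along $A+tI$. By \eqref{theta}, it satisfies \eqref{WF} with $c=1$. Let $u:=0$ on the axis $x'=0$ and $u:=-\infty$ elsewhere. Its upper test jets satisfy $A_{11}\ge0=\vartheta$. Let
\[
w:=\tfrac12\big(x_1^2-\dist(0,\de\Omega)^2\big)-\phi(|x'|).
\]
Since $n-1\ge2$, the argument for (b) shows that the lower test jets of $w$ satisfy $\vartheta=1\ge A_{11}$. So $w$ is $\cF$-superharmonic. Again $u\le w$ on $\de\Omega$, but $u(0)>w(0)$.
\end{proof}

\begin{remark}
The monotonicity cone must also have interior points. A closed convex cone $\cM\supset\cM_0$ with empty interior lies, after a rotation, in the hyperplane $\{p_1=0\}$. The subequation $\{p_1(p_1^2-x_1^2)\ge0\}$, whose fibers are given by $p_1\in[-|x_1|,0]\cup[|x_1|,\infty)$, is then fiberegular and $\cM$-monotone. If $0\in\Omega$ and $\veps>0$ is small, the pair $u=\veps-|x|^2/2$, $w=0$ violates comparison.
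\end{remark}

\section{Comparison principles for proper elliptic PDEs}\label{sec:PDE}

Let $F\in C(\cG)$ be non-increasing in $r$ and non-decreasing in $A$, where $\cG$ is a subequation on $\Omega$, possibly all of $\Omega\times\cJ^2$. Suppose that $\cF:=\{(x,J)\in\cG:F(x,J)\ge0\}$ is a subequation with interior $\{(x,J)\in\cG:F(x,J)>0\}$. The Correspondence Principle \cite[Theorem 7.4]{CPR} states that the $\cG$-admissible viscosity subsolutions and supersolutions of $F(x,J^2_xu)=0$ are then exactly the $\cF$-subharmonics and $\cF$-superharmonics. So Theorem \ref{thm:main} gives the following improvement of \cite[Theorem 8.1]{CPR}.

\begin{cor}\label{cor:PDE}
Suppose in addition that $\cF$ is weakly fiberegular and $\cM$-monotone, and that \eqref{loc:intro} holds. Then \eqref{CP} holds for the $\cG$-admissible viscosity subsolutions and supersolutions of $F(x,J^2_xu)=0$.
\end{cor}

\begin{example}[Perturbed Monge--Amp\`ere operators]
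Consider the equation
\[
\det\big(D^2u+S(x)+\pair{b(x)}{Du}P(x)\big)=f(x),
\]
where $\cG$ requires the matrix to be non-negative. Suppose that $S$ and $f\ge0$ are continuous, that $b$ and $P\ge0$ locally have modulus of continuity $Cs\log\frac1s$, and that $\pair{b}\nu>0$ in $\Omega$ for some vector $\nu$. Then $\cF$ is monotone for the variable cone
\[
\cM_x=\{(r,p,A):A+\pair{b(x)}pP(x)\ge0\},
\]
and $|x|^2+\Lambda\pair\nu x$ is strict on a given compact subset of $\Omega$ when $\Lambda$ is large. Since $\det(N+tI)^{1/n}\ge(\det N)^{1/n}+t$ for $N\ge0$ and $t\ge0$, and since $|p|=\alpha|x-y|$ for an $\alpha$-pair, condition (a) of Proposition \ref{prop:WF} holds. So comparison with $\Gamma=\de\Omega$ holds on every bounded open set.

Operators of this form are studied in \cite[Example 8.9]{CPR}. The recession cone of the convex set $\cF_x$ is $\cM_x$, and closed convex sets at finite Hausdorff distance have the same recession cone. Hence $\cF$ is fiberegular only if $b\otimes P$ is locally constant. Corollary \ref{cor:PDE} removes this restriction.
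\end{example}

\end{document}
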